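\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\CO}{\mathbb{C}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pdrb}{\bar{\partial}}
\newcommand{\al}{\alpha}
\newcommand{\vph}{\varphi}
\newcommand{\Om}{\Omega^{0,*}}
\newcommand{\Omc}{\Omega^{0,*}_{\mathrm{cpt}}}
\newcommand{\pc}{p^{\mathrm{cpt}}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Equivariant Holomorphic Morse Inequalities:\\[1ex]
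A Proof by Cartan's Formula}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
We give a short proof of the equivariant holomorphic Morse inequalities of
Wu and Zhang for a torus action on a compact K\"ahler manifold whose fixed
points need not be isolated. On each weight space of the Dolbeault complex,
the gradient flow of the moment map is chain homotopic to a scalar. It follows
that forms vanishing to high order along an unstable manifold can be discarded.
What remains is computed by Taylor's formula and Serre duality.}
\end{quote}

\section{Introduction}

In \cite{W}, Witten proposed Morse inequalities for the characters of a circle
acting on the Dolbeault cohomology of a compact K\"ahler manifold. For isolated
fixed points they were proved by Mathai and Wu \cite{MW} with heat kernels, and
extended to larger groups by Wu \cite{Wu2}. The general statement, for a torus
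with a fixed-point set of any dimension, is the main theorem of Wu and Zhang
\cite{WZ}. The aim of this paper is to give an elementary proof of that theorem.

We know of two earlier methods. In \cite{WZ}, the torus is reduced to a circle,
the Dolbeault operator is deformed as in \cite{W}, and the small eigenvalues are
counted by adapting the resolvent estimates of Bismut and Lebeau \cite{BL}.
Braverman's extension \cite{Br} also uses Witten's deformation. The second
method, due to Wu \cite{Wu3}, is sheaf-theoretic. It starts from the results of
Carrell and Sommese \cite{CS1,CS2}, by which the Bia\l ynicki-Birula cells
\cite{BB} filter the manifold, have analytic closures, and fiber holomorphically
over the fixed components. One spectral sequence then passes from the manifold
to the cells, and another from each cell to its base. This method also covers
some non-compact and non-K\"ahler manifolds.

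Our proof stays inside the complex of smooth forms of one fixed weight.
Cartan's formula shows that pulling back by the gradient flow, after multiplying
by a scalar, is homotopic to the identity. Modulo forms supported below a given
critical level, a form that vanishes to high order along the unstable manifold
of that level decays under the flow. Such forms make up an acyclic complex, so
only finitely many Taylor coefficients matter. We use this observation twice:
for the unstable manifold inside the whole manifold, and for the fixed-point set
inside the unstable manifold. Serre duality joins the two steps. No Laplacian,
spectral sequence or global structure theorem for the cells is needed, and
the torus is treated directly. The only estimate is the chain rule for a
diagonal linear map. Apart from the finite-dimensionality of Dolbeault cohomology
on compact manifolds, we quote only Frankel's lemma \cite{Fr} and Serre duality
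\cite{Se}.

Several ingredients have precedents. The closest work is \cite{Wu3}, where the
cells and their compactly supported cohomology already play the central role.
Lemma~\ref{UNSTABLE} below is an easy local part of the theory in \cite{BB,CS1}.
Integrating Cartan's formula along a gradient flow is the approach of Harvey and
Lawson \cite{HL} to the Morse theory of the de Rham complex; see \cite{HM} for
support conditions and \cite{DR} for a spectral version. Frenkel, Losev and
Nekrasov \cite{FLN} studied the action of a $\CO^*$-flow on forms in terms of
normal derivatives along the cells. The series in Proposition~\ref{ACYCLIC} is a
variant of the classical summation devices of Borel and Mittag-Leffler.

In Section 2 we state the theorem and reduce it to a statement about one critical
level, which is proved in Section 3. Section 4 contains two by-products.
We write $\NN$ for the non-negative integers. Differential forms are smooth, and
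an {\em equivariant bundle} is a holomorphic vector bundle to which the torus
action lifts holomorphically.

\section{Main Results}

We first fix the notation and state the inequalities. We then filter the
Dolbeault complex by the sublevel sets of a moment map.

\subsection{The inequalities for torus actions}

Let $T$ be a compact torus, $\gt=\ii\,\mathrm{Lie}(T)$, and
$\lat^*\subset\gt^*$ the weight lattice. A vector has weight $\xi$ if
$\exp(\ii v)$ multiplies it by $e^{\ii\bra\xi,v\ket}$ for all $v\in\gt$.
If the weight spaces $R_\xi$ of a representation $R$ are finite dimensional,
its character is the formal sum $\ch R=\sum_{\xi\in\lat^*}(\dim R_\xi)\,e^\xi$.

Let $T$ act on a compact connected K\"ahler manifold $(M,\omega)$ of complex
dimension $n$, preserving $\omega$ and the complex structure $J$. Assume that the
fixed-point set $F$ is not empty. Its components $F_1,\dots,F_m$ are compact
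complex submanifolds. Let $n_r$ be the dimension of $F_r$ and $N_r$ its
holomorphic normal bundle. An {\em action chamber} $C$ is a component of the
complement in $\gt$ of the hyperplanes $\lambda^\perp$, where $\lambda$ runs over
the weights of all the $N_r$. It determines holomorphic splittings
$N_r=N_r^C\oplus N_r^{-C}$, the weights of $N_r^C$ being positive on $C$ and
those of $N_r^{-C}$ negative. Let $\nu_r^C$ be the rank of $N_r^{-C}$ and put
\begin{equation}\label{K}
K^C(N_r)=S((N_r^C)^*)\otimes S(N_r^{-C})\otimes\det N_r^{-C},
\end{equation}
where $S=\bigoplus_kS^k$ is the symmetric algebra.

Let $E$ be an equivariant bundle over $M$. All weights of $(N_r^C)^*$ and
$N_r^{-C}$ are negative on $C$, so only finitely many symmetric powers contribute
to any given weight of $K^C(N_r)\otimes E|_{F_r}$. The cohomology of this bundle
is understood weight by weight.

\begin{thm}[Wu--Zhang \cite{WZ}]\label{MAIN}
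For every action chamber $C$,
\begin{multline}\label{strong}
\sum_{r=1}^m t^{\nu_r^C}\sum_{q=0}^{n_r}t^q
\ch H^q(F_r,\OO(K^C(N_r)\otimes E|_{F_r}))\\
=\sum_{q=0}^n t^q\ch H^q(M,\OO(E))+(1+t)Q^C(t),
\end{multline}
where $Q^C(t)=\sum_{\xi\in\lat^*}Q^C_\xi(t)\,e^\xi$ with $Q^C_\xi(t)\in\NN[t]$
of degree less than $n$.
\end{thm}

\subsection{Reduction to one critical level}

For $p,p'\in\NN[t]$, write $p\preceq p'$ if $p'-p\in(1+t)\NN[t]$. This relation is
transitive and compatible with sums, and $p\preceq0$ forces $p=0$. If a complex
$A$ has finite-dimensional cohomology, put $p(A)=\sum_qt^q\dim H^q(A)$. An upper
bound for $p(A)$ will always include the assertion of finite-dimensionality.
For a subcomplex $A'\subset A$, the long exact sequence gives
\begin{equation}\label{sub}
p(A)\preceq p(A')+p(A/A')
\end{equation}
whenever the right side is defined. Indeed, the difference is
$(1+t)\sum_q\rho_qt^q$, where $\rho_q$ is the rank of $H^q(A/A')\to H^{q+1}(A')$.

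Let $G$ be an equivariant bundle over a complex $T$-manifold $X$. We denote by
$\Om(X,G)_\xi$ the forms of weight $\xi$ in the Dolbeault complex, and by
$\Omc(X,G)_\xi$ those with compact support. Averaging over $T$ against
$e^{-\xi}$ shows that these are direct summands of the full complexes. We write
$p_\xi(X,G)$ and $\pc_\xi(X,G)$ for their polynomials, and omit restriction signs
on bundles.

Fix $C$, a weight $\xi$, and $v\in C$ such that $\exp(\ii\RE v)$ is dense in $T$.
The vector field $V$ generating $\theta\mapsto\exp(-\ii\theta v)$ has zero set
$F$. Frankel's lemma \cite{Fr} says that if a vector field on a compact connected
K\"ahler manifold preserves $J$ and $\omega$ and has a zero, then its contraction
with $\omega$ is exact. Thus $i_V\omega=-dh$ for a function $h$, which we make
$T$-invariant by averaging. The gradient of $h$ is $-JV$; let $\vph_s$ be its
flow. Then $h$ is constant on each $F_r$ and strictly increasing along every
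non-constant orbit. Since $\int|V|^2ds$ is finite along an orbit, every orbit
accumulates at $F$ in both time directions.

\begin{prop}\label{LEVEL}
Let $c$ be a critical value of $h$. The following holds for all $b>c$ close
enough to $c$. If $c'<b'<c$ and there is no critical value in $(c',c)$, then
\begin{equation}\label{level}
p\left(\frac{\Omc(\{h<b\},E)_\xi}{\Omc(\{h<b'\},E)_\xi}\right)\preceq
\sum_{h(F_r)=c}t^{\nu_r^C}p_\xi(F_r,K^C(N_r)\otimes E).
\end{equation}
\end{prop}

\begin{proof}[Reduction of Theorem~\ref{MAIN} to Proposition~\ref{LEVEL}]
Let $c_1<\dots<c_l$ be the critical values. Take $b_0<c_1$, and $b_j$ slightly
larger than $c_j$ for $1\le j\le l$. The complexes $\Omc(\{h<b_j\},E)_\xi$
increase from $0$ to $\Om(M,E)_\xi$. By (\ref{sub}) and (\ref{level}),
\[
p_\xi(M,E)\preceq\sum_{r=1}^mt^{\nu_r^C}p_\xi(F_r,K^C(N_r)\otimes E).
\]
This is the coefficient of $e^\xi$ in (\ref{strong}). Both sides have degree at
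most $n$, which gives the bound on the degree of $Q^C_\xi$.
\end{proof}

\section{The case of one critical level}

This section contains the proof of Proposition~\ref{LEVEL}. The homotopy formula
is derived in subsection 3.1, and the unstable manifold is described in
subsection 3.2. In subsection 3.3 we filter forms by their order of vanishing and
show that the filtration can be stopped after finitely many steps. The pieces are
assembled in subsection 3.4.

\subsection{Cartan's formula on a weight space}

Let $\Phi_\zeta$ be the complex flow of a holomorphic vector field $W$ on $X$,
lifted to a holomorphic linear flow on $G$. For a $G$-valued $(0,q)$-form $\al$,
\begin{equation}\label{cartan}
\frac{\partial}{\partial\bar\zeta}\,\Phi_\zeta^*\al
=\Phi_\zeta^*(\pdrb\,i_{\overline W}+i_{\overline W}\,\pdrb)\al .
\end{equation}
To see this, note that the pull-back of $\al$ by the holomorphic map
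$(\zeta,x)\mapsto\Phi_\zeta(x)$ is
$\Phi_\zeta^*\al+d\bar\zeta\wedge\Phi_\zeta^*i_{\overline W}\al$. Pull-back
commutes with $\pdrb$, and (\ref{cartan}) is the $d\bar\zeta$-component of this
statement.

Now let $G\to X$ be equivariant, and let $W$ be the $(1,0)$-part of $-JV$, with
$V$ defined by $v$ as above. Then $W$ is holomorphic and $T$-invariant, and
\[
\Phi_{s+\ii\theta}=\vph_s\circ\exp(-\ii\theta v).
\]
Suppose that $\vph_s$ is defined on $X$ for all $s\ge0$. It is then defined on
$G$ as well, since the lifted vector field is linear along the fibers.
On forms of weight $\eta$, set
\[
P_s=e^{-s\bra\eta,v\ket}\vph_s^*,\qquad \iota=-2\,i_{\overline W}.
\]
These operators preserve the weight, and $P_s$ is a semigroup commuting with
$\pdrb$.

\begin{lemma}\label{HOMOTOPY}
If $\al\in\Om(X,G)_\eta$ and $0\le s\le s'$, then
\begin{equation}\label{homotopy}
P_s\al-P_{s'}\al=\pdrb\int_s^{s'}P_u\iota\al\,du+\int_s^{s'}P_u\iota\pdrb\al\,du.
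\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi_{\ii\theta}^*\al=e^{\ii\theta\bra\eta,v\ket}\al$, the form
$e^{-\zeta\bra\eta,v\ket}\Phi_\zeta^*\al$ depends only on
$s=\operatorname{Re}\zeta$ and equals $P_s\al$. The scalar factor is holomorphic
in $\zeta$, so (\ref{cartan}) gives
$\frac{d}{ds}P_s\al=-P_s(\pdrb\iota+\iota\pdrb)\al$. Now integrate.
\end{proof}

\subsection{The unstable manifold}

Near a fixed point, choose holomorphic coordinates centered there whose
differentials at that point are weight vectors. Replacing each coordinate by its
component of the corresponding weight, we get coordinates in which $T$ acts
diagonally. The same averaging gives any equivariant bundle a local holomorphic
frame of weight vectors. We call these data a {\em linear chart}.
At a point of $F_r\subset M$, group the coordinates as $(y,z,w)$ according to
$TF_r\oplus N_r^C\oplus N_r^{-C}$. As long as an orbit stays in the chart,
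\begin{equation}\label{linear}
\vph_s(y,z,w)=(y,e^{-s\Lambda}z,e^{s\Lambda'}w),
\end{equation}
where $\Lambda,\Lambda'$ are diagonal with positive entries.

Let $F^c=F\cap\{h=c\}$, and take a linear chart at a point of $F^c$. After
rescaling, it contains the set $\{|y|,|z|,|w|\le1\}$. Letting $s\to\mp\infty$ in
(\ref{linear}), we see that on this set $h(y,0,w)>c$ for $w\ne0$, and
$h(y,z,0)<c$ for $z\ne0$. By compactness, for some $\delta\in(0,1)$ and all
$b>c$ close to $c$,
\begin{equation}\label{exit}
\begin{aligned}
h>b&\quad\text{on }\{|y|\le1,\ |z|\le\delta,\ |w|=1\},\\
h<c&\quad\text{on }\{|y|\le1,\ |z|=1,\ |w|\le\delta\}.
\end{aligned}
\end{equation}
Cover $F^c$ by finitely many of the sets $U=\{|y|<1,\ |z|<\delta,\ |w|<\delta\}$.
Fix any $b>c$ such that (\ref{exit}) holds in these charts and $(c,b]$ contains no
critical value. Define
\[
Y=\{x\in M\mid h(x)<b,\ \ h(\vph_{-s}x)\ge c\text{ for all }s\ge0\}.
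\]

\begin{lemma}\label{UNSTABLE}
$Y$ is a closed $T$-invariant complex submanifold of $\{h<b\}$, and
$Y\cap F=F^c$. The flow $\vph_{-s}$ $(s\ge0)$ maps $Y$ into itself, and each of
its orbits in $Y$ converges to a point of $F^c$. For $F_r\subset F^c$, the normal
bundle of $F_r$ in $Y$ is $N_r^{-C}$, and the normal bundle of $Y$ in $M$
restricts to $N_r^C$ on $F_r$.
\end{lemma}

\begin{proof}
Closedness, the invariance properties and $Y\cap F=F^c$ are clear from the
definition. The backward orbit of $(y,z,w)\in U$ converges to $(y,0,0)$ if $z=0$.
Otherwise it reaches the second set in (\ref{exit}). Hence
$Y\cap U=\{z=0,\ h<b\}\cap U$. Any backward orbit in $Y$ accumulates at $F^c$, so
it enters some $U$, and then converges to a point of $F^c$. If $h(x)<b$ and
$s\ge0$, then $x\in Y$ if and only if $\vph_{-s}x\in Y$. So every germ of $Y$ is
carried by a biholomorphism $\vph_{-s}$ onto a germ of $\{z=0\}$ in some $U$.
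The normal bundles can be read off from the charts.
\end{proof}

\subsection{Taylor expansion and the decay of the remainder}

Let $G\to X$ be equivariant, and let $Z\subset X$ be a closed $T$-invariant
complex submanifold with holomorphic normal bundle $\pi\colon N\to Z$. Use local
holomorphic coordinates $(x,z)$ with $Z=\{z=0\}$ and a holomorphic frame of $G$.
A form $\al$ has {\em order $\ge k$ along $Z$} if the coefficient of each
$d\bar x^I\wedge d\bar z^J$ is $O(|z|^{k-|J|})$. With
$\tau_\epsilon(x,z)=(x,\epsilon z)$, this is equivalent by Taylor's formula to the
existence of the limit
\[
\sigma_k(\al)=\lim_{\epsilon\to0^+}\epsilon^{-k}\tau_\epsilon^*\al
\]
in $C^\infty$ on compact sets. The limit is a homogeneous polynomial of degree
$k$ in $z,\bar z,d\bar z$.

If $g$ is a change of such coordinates, then $\tau_\epsilon^{-1}g\tau_\epsilon$
tends to the corresponding transition map of $N$. If $a(x,z)$ is a change of
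frame, then $a(x,\epsilon z)$ tends to $a(x,0)$. So the order is intrinsic, and
$\sigma_k(\al)$ is a $\pi^*G$-valued form on the total space of $N$. The map
$\sigma_k$ commutes with $\pdrb$ and $T$. For a complex $A$ of forms on $X$, let
$A^k$ be the subcomplex of forms of order $\ge k$; thus $A^0=A$.

\begin{lemma}\label{TAYLOR}
If $A=\Om(X,G)_\eta$, then $A^k/A^{k+1}$ has the same cohomology as
$\Om(Z,S^kN^*\otimes G)_\eta$. The same is true with compact supports on both
sides.
\end{lemma}

\begin{proof}
The kernel of $\sigma_k$ on $A^k$ is $A^{k+1}$. Its image consists of all
homogeneous polynomial forms of degree $k$ and weight $\eta$ on $N$, supported
over a compact part of $Z$ in the second case. Indeed, such a form can be lifted
in each chart; patch the lifts by a partition of unity and average over $T$.

Split the image into the subcomplexes of degree $k-j$ in $z$ and degree $j$ in
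$\bar z,d\bar z$. Fiberwise multiplication by $e^\zeta$ acts on the $j$-th one by
$e^{(k-j)\zeta+j\bar\zeta}$. By (\ref{cartan}) for this flow, multiplication by
$j$ is null-homotopic there. So the summands with $j>0$ are acyclic. The summand
with $j=0$ is the stated Dolbeault complex.
\end{proof}

We shall use this filtration in two cases. In each we specify a complex $A$, a
subcomplex $A'$ contained in every $A^k$, and a manifold $X_0$ on which estimates
will hold.

\begin{itemize}
\item[(I)] $X=X_0=Y$ and $Z=F^c$. Here $A=\Om(Y,G)_\eta$ for an arbitrary
equivariant bundle $G$ and weight $\eta$, and $A'=0$. The operators $P_s$ and
$\iota$ are defined using $-v$, so the flow is $\vph_{-s}$.
\item[(II)] $X=\{h<b\}$, $Z=Y$ and $X_0=\{h>c'\}$. Here $A=\Omc(X,E)_\xi$ and
$A'=\Omc(\{h<b'\},E)_\xi$. These forms are extended by zero to $M$, and $P_s$ and
$\iota$ are defined on $M$ using $v$.
\end{itemize}

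In case (II), $P_s$ preserves $A$ because $h$ increases along the flow. In both
cases $W$ is tangent to $Z$, so $P_s$ and $\iota$ preserve each $A^k$.

\begin{lemma}\label{DECAY}
In both cases, for every $d\in\NN$ there is $k(d)$ with the following property.
If $\al\in A^{k(d)}$ and $K\subset X_0$ is compact, then
$\|P_s\al\|_{C^d(K)}=O(e^{-s})$ as $s\to\infty$.
\end{lemma}

\begin{proof}
It suffices to prove the estimate near each point $x\in X_0$.

Consider case (II), with $\al\in A^k$ and $k>n+d$. If the forward orbit of $x$
enters $\{h>b\}$, then $P_s\al=0$ near $x$ for large $s$. Otherwise it accumulates
at a fixed point with $c'<h\le b$, that is, at $F^c$, and so enters one of the
sets $U$. By the semigroup property, we only need the estimate on $U$.

An orbit starting in $U$ is given by (\ref{linear}) unless and until $|w|=1$.
From then on it stays in $\{h>b\}$, by (\ref{exit}). Restrict $\al$ to the box
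$\{|y|\le1,\ |z|\le\delta,\ |w|\le1\}$ and extend it by zero to all $w$. The
extension is smooth, and each coefficient of $P_s\al$ on $U$ has the form
\[
e^{\kappa s}f(y,e^{-s\Lambda}z,e^{s\Lambda'}w).
\]
Here $f$ is the corresponding coefficient of the extension, and $\kappa$ is one of
finitely many constants determined by $\xi$, $v$ and the weights on $F^c$. The
slice $\{z=0\}$ of the box lies in $Y\cup\{h\ge b\}$. So, by Taylor's formula, the
derivatives of $f$ of order at most $d$ are $O(|z|^{k-n-d})$, uniformly in $y$
and $w$. Let $\mu,\mu'>0$ be lower and upper bounds for the diagonal entries of
$\Lambda$ and $\Lambda'$. The chain rule bounds the $C^d$-norm on $U$ of the
displayed coefficient by a constant times
\[
\exp\big((\kappa+d\mu'-(k-n-d)\mu)s\big).
\]
This is $O(e^{-s})$ once $k$ exceeds a bound independent of $\al$ and $x$.

In case (I), every orbit converges to a point of $F^c$ by Lemma~\ref{UNSTABLE}.
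In a linear chart of $Y$ and $G$ at that point, the flow is
$(y,w)\mapsto(y,e^{-s\Lambda'}w)$ and $Z=\{w=0\}$. It maps a small closed polydisc
into itself. The same calculation applies there, with $w$ in the role of $z$ and
no expanding variable.
\end{proof}

\begin{prop}\label{ACYCLIC}
In either case, suppose that $A^k/A^{k+1}$ has finite-dimensional cohomology for
all $k$ and is acyclic for $k\ge k_0$. Then $A^{k_0}/A'$ is acyclic, and
\begin{equation}\label{graded}
p(A/A')\preceq\sum_{k\ge0}p(A^k/A^{k+1}).
\end{equation}
\end{prop}

\begin{proof}
By (\ref{sub}), the first assertion implies the second. Let $\al\in A^{k_0}$ with
$\pdrb\al\in A'$. Starting from $\al_{k_0}=\al$, the hypothesis lets us write
successively
\[
\al_k=\pdrb\beta_k+\al_{k+1},\qquad \beta_k\in A^k,\quad\al_{k+1}\in A^{k+1}.
\]
Note that $\pdrb\al_k=\pdrb\al$ for all $k$. Put $X_1=Y$ in case (I). In case
(II), put $X_1=\{h>a\}$, where $a\in(c',b')$ is chosen so that $\pdrb\al=0$ on
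$X_1$. In both cases $X_1\subset X_0$, the flow maps $X_1$ into itself, and all
the $\al_k$ are closed on $X_1$.

Given times $s_{k_0}=0$ and $1\le s_{k_0+1}\le s_{k_0+2}\le\cdots$, define
\[
\gamma_k=P_{s_k}\beta_k+\int_{s_k}^{s_{k+1}}P_u\iota\al_{k+1}\,du\ \in A^k.
\]
By (\ref{homotopy}), on $X_1$ we have
\begin{equation}\label{telescope}
\pdrb\gamma_k=P_{s_k}(\al_k-\al_{k+1})+(P_{s_k}-P_{s_{k+1}})\al_{k+1}
=P_{s_k}\al_k-P_{s_{k+1}}\al_{k+1}.
\end{equation}
Choose an exhaustion of $X_1$ by compact sets $K_k$, and integers $d_k\to\infty$
with $k\ge k(d_k)$ for large $k$. Let $\|\cdot\|_k$ be the norm of
$C^{d_k}(K_k)$. By Lemma~\ref{DECAY}, we can take the $s_k$ so large that, for
all large $k$,
\[
\|P_{s_k}\al_k\|_k+\|P_{s_k}\beta_k\|_k
+\int_{s_k}^\infty\|P_u\iota\al_{k+1}\|_k\,du\le2^{-k}.
\]
Then $\gamma=\sum_{k\ge k_0}\gamma_k$ converges in $C^\infty(X_1)$. It has the
same weight as $\al$ and order $\ge k_0$ along $Z$, and (\ref{telescope}) gives
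$\pdrb\gamma=\al$ on $X_1$. This settles case (I).

In case (II), the $\gamma_k$ with $k>k_0$ all vanish on $\{h\circ\vph_1>b\}$.
This set is a neighborhood of $\{h\ge b\}$, because $b$ is a regular value. So
$\gamma$ vanishes near $\{h\ge b\}$. Let $\chi$ be a smooth function of $h$ that is
$0$ near $\{h\le a\}$ and $1$ near $\{h\ge b'\}$. Then $\chi\gamma\in A^{k_0}$ and
$\al-\pdrb(\chi\gamma)\in A'$.
\end{proof}

\subsection{Proof of Proposition~\ref{LEVEL}}

{\em Step 1: from $F^c$ to $Y$.}
In case (I), Lemmas \ref{UNSTABLE} and \ref{TAYLOR} identify the cohomology of
$A^k/A^{k+1}$ with the weight $\eta$ part of
$\bigoplus_rH^*(F_r,\OO(S^k((N_r^{-C})^*)\otimes G))$, summed over
$F_r\subset Y$. It is finite dimensional since $F_r$ is compact. It vanishes for
large $k$ since all weights of $(N_r^{-C})^*$ are positive on $v$. Hence
(\ref{graded}) gives
\begin{equation}\label{step1}
p_\eta(Y,G)\preceq\sum_{F_r\subset Y}p_\eta(F_r,S((N_r^{-C})^*)\otimes G).
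\end{equation}

\medskip\noindent{\em Step 2: duality.}
We recall Serre's theorem \cite{Se} in the form in which it is proved there.
Let $X$ be a complex manifold of dimension $e$, and put
$G^\vee=G^*\otimes\det T^*X$, where $T^*X$ is the holomorphic cotangent bundle.
The topological dual of $\Omega^{0,e-*}(X,G^\vee)$ is the complex of compactly
supported $G$-valued $(0,*)$-currents, and the inclusion of $\Omc(X,G)$ into the
latter is an isomorphism on cohomology. Moreover, if a complex of Fr\'echet spaces
has finite-dimensional cohomology, then its differentials have closed range, and
its topological dual has the dual cohomology. The pairing is $T$-invariant, so
the summand of weight $-\xi$ is dual to the summand of weight $\xi$. Therefore
\begin{equation}\label{serre}
\pc_\xi(X,G)(t)=t^e\,p_{-\xi}(X,G^\vee)(t^{-1})
\end{equation}
whenever the right side is defined.

We may work on one connected component of $Y$ at a time; call its dimension $e$.
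For each $F_r$ in this component, $e=n_r+\nu_r^C$ and
$\det T^*Y|_{F_r}=\det T^*F_r\otimes\det(N_r^{-C})^*$. Apply (\ref{step1}) to
$G^\vee$ and $\eta=-\xi$. The substitution $p(t)\mapsto t^ep(t^{-1})$ preserves
$\preceq$ on polynomials of degree at most $e$. Using (\ref{serre}) on $Y$ and on
each $F_r$, we obtain, for every equivariant bundle $G$ over $Y$,
\begin{equation}\label{step2}
\pc_\xi(Y,G)\preceq\sum_{F_r\subset Y}t^{\nu_r^C}
p_\xi(F_r,S(N_r^{-C})\otimes\det N_r^{-C}\otimes G).
\end{equation}

\medskip\noindent{\em Step 3: from $Y$ to $M$.}
In case (II), let $N$ be the normal bundle of $Y$. Lemma~\ref{TAYLOR} and
(\ref{step2}) with $G=S^kN^*\otimes E$ give
\[
p(A^k/A^{k+1})\preceq\sum_{h(F_r)=c}t^{\nu_r^C}
p_\xi(F_r,S^k((N_r^C)^*)\otimes S(N_r^{-C})\otimes\det N_r^{-C}\otimes E).
\]
For large $k$, the weight $\xi$ does not occur in the bundles on the right, so
$A^k/A^{k+1}$ is acyclic. Thus Proposition~\ref{ACYCLIC} applies. Summing over $k$
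and using (\ref{K}), we get (\ref{level}). This proves Proposition~\ref{LEVEL}, and
with it Theorem~\ref{MAIN}. \qed

\section{Applications}

We note two further consequences of the argument. The first is a version of the
inequalities for a sublevel set of the moment map.

\begin{cor}
For every regular value $b$ of $h$ and every weight $\xi$, the cohomology of
$\Omc(\{h<b\},E)_\xi$ is finite dimensional, and
\[
\pc_\xi(\{h<b\},E)\preceq\sum_{h(F_r)<b}t^{\nu_r^C}p_\xi(F_r,K^C(N_r)\otimes E).
\]
\end{cor}

\begin{proof}
For the values $b_j$ of subsection 2.2, this follows from (\ref{sub}) and
(\ref{level}). If an interval $[b_-,b_+]$ contains no critical value, then
$\vph_{-s}$ maps $\{h\le b_+\}$ into $\{h<b_-\}$ for large $s$. By
(\ref{homotopy}), $P_s$ is then a homotopy inverse to the inclusion of
$\Omc(\{h<b_-\},E)_\xi$ in $\Omc(\{h<b_+\},E)_\xi$. So $b$ can be moved to one of
the $b_j$.
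\end{proof}

\begin{rmk}
The K\"ahler form was used only to produce $h$. The proof works on any compact
complex $T$-manifold that carries a smooth invariant function $h$, locally
constant on $F$, with $dh(-JV)>0$ outside $F$ for some $v\in C$. This is in line
with the condition of \cite{Wu3} that the flow partially orders the fixed
components. Some such hypothesis is needed, as the counterexample in \cite{Wu2}
shows.
\end{rmk}

{\small
\begin{thebibliography}{99}

\bibitem{BB} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic groups,
{\it Ann. Math.} 98 (1973) 480--497

\bibitem{BL} J.-M. Bismut and G. Lebeau, Complex immersions and Quillen metrics,
{\it Publ. Math. IH\'ES} 74 (1991) 1--297

\bibitem{Br} M. Braverman, Holomorphic Morse inequalities and symplectic reduction,
{\it Topology} 38 (1999) 71--78, {\tt dg-ga/9705002}

\bibitem{CS1} J. B. Carrell and A. J. Sommese, $\CO^*$-actions,
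{\it Math. Scand.} 43 (1978) 49--59

\bibitem{CS2} J. B. Carrell and A. J. Sommese, Filtrations of meromorphic $\CO^*$
actions on complex manifolds, {\it Math. Scand.} 53 (1983) 25--31

\bibitem{DR} N. V. Dang and G. Rivi\`ere, Spectral analysis of Morse-Smale gradient
flows, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019) 1403--1458

\bibitem{Fr} T. Frankel, Fixed points and torsion on K\"ahler manifolds,
{\it Ann. Math.} 70 (1959) 1--8

\bibitem{FLN} E. Frenkel, A. Losev and N. Nekrasov, Instantons beyond topological
theory I, {\it J. Inst. Math. Jussieu} 10 (2011) 463--565, {\tt hep-th/0610149}

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., Finite volume flows and Morse
theory, {\it Ann. Math.} 153 (2001) 1--25

\bibitem{HM} F. R. Harvey and G. Minervini, Morse Novikov theory and cohomology with
forward supports, {\it Math. Ann.} 335 (2006) 787--818, {\tt math/0212295}

\bibitem{MW} V. Mathai and S. Wu, Equivariant holomorphic Morse inequalities I:
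a heat kernel proof, {\it J. Diff. Geom.} 46 (1997) 78--98

\bibitem{Se} J.-P. Serre, Un th\'eor\`eme de dualit\'e,
{\it Comment. Math. Helv.} 29 (1955) 9--26

\bibitem{W} E. Witten, Holomorphic Morse inequalities, in {\it Algebraic and
differential topology}, Teubner-Texte Math. 70, ed. G. Rassias, Teubner
(Leipzig, 1984), pp. 318--333

\bibitem{Wu2} S. Wu, Equivariant holomorphic Morse inequalities II: torus and
non-Abelian group actions, {\it J. Diff. Geom.} 51 (1999) 401--429,
{\tt dg-ga/9602008}

\bibitem{Wu3} S. Wu, On the instanton complex of holomorphic Morse theory,
{\it Comm. Anal. Geom.} 11 (2003) 775--807, {\tt math/9806118}

\bibitem{WZ} S. Wu and W. Zhang, Equivariant holomorphic Morse inequalities III:
non-isolated fixed points, {\it Geom. Funct. Anal.} 8 (1998) 149--178,
{\tt dg-ga/9701009}

\end{thebibliography}}

\end{document}
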